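# A short proof that relativization separates Res(d) from Res(d+1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dantchev and Martin proved that the $d$-fold relativized least number principle has polynomial-size refutations in Res($d+1$) but needs exponential size in Res($d$). We give a short, self-contained proof that uses one uniformly random assignment and a greedy choice of terms. It needs no auxiliary graph, no translation into Resolution and no separate argument for $d=1$. It gives the lower bound $2^{\Omega(n/(\log n)^{d-1})}$, which matches theirs for $d=1$ and improves it for every $d\ge2$.

## 1. The theorem

Fix $d\ge1$. Implicit constants may depend on $d$, and $n$ is sufficiently large.

The formula $d\text{-RLNP}_n$ has variables $R^p_i$, $L_{ij}$ and $S_{ij}$, for $i,j\in[n]$ and $p\in[d]$. Write $\mathcal R_i=R^1_i\wedge\dots\wedge R^d_i$, so that $\neg\mathcal R_i$ is a clause. The axioms, for all $i,j,\ell\in[n]$ and $p\in[d]$, are

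$$
\begin{aligned}
&(1)\quad \neg\mathcal R_i\vee\neg L_{ii},\\
&(2)\quad \neg\mathcal R_i\vee\neg\mathcal R_\ell\vee\neg\mathcal R_j\vee\neg L_{i\ell}\vee\neg L_{\ell j}\vee L_{ij},\\
&(3)\quad S_{1j}\vee\dots\vee S_{nj},\\
&(4)\quad \neg S_{ij}\vee\neg\mathcal R_j\vee R^p_i,\\
&(5)\quad \neg S_{ij}\vee\neg\mathcal R_j\vee L_{ij},\\
&(6)\quad R^p_n.
\end{aligned}
$$

They say that $L$ is a strict partial order on the nonempty set $\{i:\mathcal R_i\}$, and that every member $j$ of this set has a smaller member $i$, witnessed by $S_{ij}$.

A *term* is a conjunction of literals. A *$d$-DNF* is a disjunction of terms with at most $d$ literals each, regarded as a set of terms. A Res($d$) refutation is a sequence of $d$-DNFs that derives the empty DNF from the axioms by these rules:

- **Cut:** from $P\vee T$ and $P'\vee\neg T$ infer $P\vee P'$, where $T$ is a term.
- **$\wedge$-introduction:** from $P\vee T$ and $P'\vee T'$ infer $P\vee P'\vee(T\wedge T')$.
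- **Weakening:** add a term, or delete literals from a term.

Res(1) is Resolution. The *size* of a refutation is its number of lines. Counting inferences instead changes the minimum size by a factor of at most three.

**Theorem.** *For every fixed $d\ge1$, the formula $d\text{-RLNP}_n$ has a Res($d+1$) refutation of size $O(n^3+dn^2)$, and each of its Res($d$) refutations has size*
$$2^{\Omega\left(n/(\log n)^{d-1}\right)}.$$

### Previous results

Segerlind, Buss and Impagliazzo [8] first separated Res($d$) from Res($d+1$) exponentially, using different formulas. The separation by $d\text{-RLNP}_n$ is due to Dantchev [1] and Dantchev and Martin [3]. They prove the upper bound $O(dn^3)$ and two lower bounds.

- For $d=1$ they obtain $2^{\Omega(n)}$ by bottleneck counting.
- For general $d$ they obtain $2^{\Omega(n^{\varepsilon_d})}$. The exponent in their proof is of order $n^{1/2^d}/(\log n)^d$.

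The second proof imports three results from [8]: a switching lemma, a translation of Res($d$) refutations with shallow decision trees into narrow Resolution refutations, and the existence of sparse graphs whose ordering principle needs linear width.

Later methods for Res($d$) include Garlík's switching lemma for relativized refutation statements [5], a recursion on term size for binary encodings [2], and Pang's reduction to polynomial calculus degree [6]. These are applied to other formulas. I know of no later proof of the Dantchev–Martin theorem.

### What is new

The proof in Section 2 replaces both lower-bound arguments of [3] and all three imported results. Its only outside tool is Chebyshev's inequality. Two changes make this possible.

1. **The union bound ranges over the adversary's positions.** A position on $h$ elements assigns about $hn$ variables, but there are at most $n^{2h}$ positions. The long axioms (3) therefore cause no trouble. We can argue on the given refutation, without first making the axioms narrow by means of a sparse graph.
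2. **A term is chosen only if each of its variables involves a new element.** This gives independence directly. It removes the conversion between covers by variables and covers by elements, which is responsible for the exponent $1/2^d$ in [3].

Several ideas are borrowed. The adversary is a version of the one used in [3] for $d=1$, in the style of Pudlák's games [7]. The supports of variables, and the observation that a term of size $d$ leaves a spare variable $R^p_j$, are also from [3]. The dichotomy "either many independent terms, or a small set that shortens every term" underlies the switching lemma of [8] and goes back to [4]. The upper bound is a shortened form of the derivation in [3].

Section 4 deduces the parameterized lower bound for $1\text{-RLNP}_n$ in [3], and extends it to all $d$ as conjectured there. The tree-like results of [3] concern a different principle and are not treated here.

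## 2. The lower bound

We use only that each line is a $d$-DNF which is either an axiom or a logical consequence of at most two earlier lines. We may therefore discard all terms that contain a variable together with its negation.

A partial assignment $\alpha$ *satisfies* a DNF $F$ if it makes every literal of some term true. It *falsifies* $F$ if it makes some literal of every term false. In either case it *decides* $F$. The DNF $F|\alpha$ is obtained by deleting the terms with a false literal, and deleting the true literals from the other terms.

### Lists

The *support* of $L_{ij}$ is $\{i,j\}$. The support of $R^p_j$, and also of $S_{ij}$, is $\{j\}$. A set $H\subseteq[n]$ *covers* a variable if it contains the whole support of that variable.

A *list* is a sequence $\sigma=((a_1,b_1),\dots,(a_h,b_h))$ of pairs of elements of $[n]$ in which the $a_t$ are distinct and
$$b_t\notin\{a_1,\dots,a_t\}\qquad\text{for every }t.$$
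It records that $a_1,a_2,\dots$ are in decreasing order and that $b_t$ is the witness for $a_t$. Put $|\sigma|=h$ and $\operatorname{dom}\sigma=\{a_1,\dots,a_h\}$. Every subsequence of a list is a list, which we call a *sublist*.

Let $y$ be a total assignment. An element $j$ is *live* if $y$ satisfies $\mathcal R_j$, and *dead* otherwise. Let $A$ be the set of live elements.

A list $\sigma$ defines a partial assignment $y_\sigma$ on exactly the variables covered by $\operatorname{dom}\sigma$. It copies $y$, except that for live $a_u,a_t$ and all $i\in[n]$ it sets
$$L_{a_ua_t}=1\iff u>t,\qquad\qquad S_{i\,a_t}=1\iff i=b_t.$$
If $\sigma$ is a sublist of $\tau$, then $y_\tau$ extends $y_\sigma$.

A list is *legal* if every $b_t$ is live. Sublists of legal lists are legal. If $\sigma$ is legal and $|\sigma|+1<|A|$, we can legally append any element $a\notin\operatorname{dom}\sigma$, by giving it a witness in $A\setminus(\operatorname{dom}\sigma\cup\{a\})$.

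**Lemma 1.** *If $y$ satisfies the axioms (3) and (6), and $\sigma$ is legal, then $y_\sigma$ falsifies no axiom.*

*Proof.* The assignment $y_\sigma$ linearly orders the live elements of $\operatorname{dom}\sigma$, so it does not falsify (1) or (2). On (6), and on (3) for dead $j$, it agrees with $y$ wherever it is defined. It satisfies (3) for live $j=a_t$, since it sets $S_{b_ta_t}=1$.

To falsify (4) or (5), it must make $\mathcal R_j$ and $S_{ij}$ true, so $(j,i)=(a_t,b_t)$ for some $t$. Then $i$ is live, so $R^p_i$ is not set to $0$. If $L_{ij}$ is assigned, then $i=a_u$ for some $u>t$, so $L_{ij}=1$. ∎

### Choosing $y$

Fix a refutation with $s$ lines, and put
$$r(h)=4^d\left\lceil\ln\left(s\,n^{3h+1}\right)\right\rceil.$$

**Lemma 2.** *There is an assignment $y$ that satisfies (3) and (6), has $|A|\ge n/2^{d+1}$, and has the following property. For every line $F$ and list $\sigma$ there is a set $Q(F,\sigma)$ of at most $2d\,r(|\sigma|)$ elements such that, whenever $\sigma$ is a sublist of $\tau$ and $Q(F,\sigma)\subseteq\operatorname{dom}\tau$,*

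$$y_\tau\text{ satisfies }F\quad\text{or}\quad y_\tau\text{ assigns a variable of every term of }F|y_\sigma.\tag{$*$}$$

*Proof.* Choose $y$ uniformly at random. Fix a line $F$ and a list $\sigma$ of length $h$. Condition on the values of $y$ on the variables covered by $H_0=\operatorname{dom}\sigma$. These values determine which elements of $H_0$ are live, so they determine $y_\sigma$. If $y_\sigma$ satisfies $F$, take $Q(F,\sigma)=\emptyset$.

Otherwise choose terms $T_1,T_2,\dots$ of $F|y_\sigma$ greedily. Let $T_t$ be the first term that has no variable covered by $H_{t-1}$. Form $H_t$ by adding to $H_{t-1}$ the supports of all variables of $T_t$. Stop when there is no such term, or when $r(h)$ terms have been chosen. Let $Q(F,\sigma)$ be the set of added elements. There are at most $2d\,r(h)$ of them.

If fewer than $r(h)$ terms were chosen, then $H_0\cup Q(F,\sigma)$ covers a variable of every term of $F|y_\sigma$, and $(*)$ holds.

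Suppose that $r(h)$ terms were chosen. We enlarge each $T_t$ to a term $T_t^+$ as follows. For each $L$- or $S$-variable of $T_t$, pick an element $j\notin H_{t-1}$ of its support. The term $T_t$ has at most $d-1$ other variables, so one of $R^1_j,\dots,R^d_j$ does not occur in $T_t$. Add the negation of that variable. (This is the step that fails for Res($d+1$).)

If $y$ satisfies $T_t^+$, then every $L$- or $S$-variable of $T_t$ has a dead element in its support. Hence $y_\tau$ copies $y$ on all variables of $T_t$, and so satisfies $T_t$. Since $y_\tau$ extends $y_\sigma$, it satisfies $F$, and $(*)$ holds.

Each $T_t^+$ is a consistent term with at most $2d$ literals. Its variables are covered by $H_t$ but not by $H_{t-1}$. So these terms have pairwise disjoint sets of variables, and we have conditioned on none of those variables. The probability that $y$ satisfies no $T_t^+$ is therefore at most
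$$(1-4^{-d})^{r(h)}\le\frac1{s\,n^{3h+1}}.$$

There are $s$ lines and at most $n^{2h}$ lists of length $h$. So the stated property fails with probability at most $\sum_{h\ge0}n^{-h-1}\le2/n$.

Some axiom (3) is false with probability at most $n2^{-n}$. By Chebyshev's inequality, $|A|<n/2^{d+1}$ with probability at most $2^{d+2}/n$. For large $n$ these three bounds sum to less than $2^{-d}$, which is the probability that $y$ satisfies all of (6). So a suitable $y$ exists. ∎

Fix this $y$, and define
$$h_0=0,\qquad h_{m+1}=h_m+2d\,r(h_m),\qquad w=h_d.$$
Since $r(h)=O(\log(sn)+h\log n)$, we have
$$w=O\big(\log(sn)\,(\log n)^{d-1}\big).\tag{7}$$

### Deciding a line

**Lemma 3.** *Let $F$ be a line and $\tau$ a legal list with $|\tau|+w<|A|$. By appending at most $w$ entries to $\tau$, we can obtain a legal list with a sublist $\sigma$ such that $|\sigma|\le w$ and $y_\sigma$ decides $F$.*

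*Proof.* Let $\sigma_0$ be the empty list. For $m=0,\dots,d-1$, legally append to the current list those elements of $Q(F,\sigma_m)$ that are not yet in its domain. Let $\sigma_{m+1}$ be its sublist with domain $\operatorname{dom}\sigma_m\cup Q(F,\sigma_m)$. By induction this domain has at most $h_{m+1}\le w$ elements. It contains every element appended so far, so there is always room to append.

Put $\sigma=\sigma_d$, and suppose that $y_\sigma$ does not decide $F$. Then no $y_{\sigma_m}$ satisfies $F$, and some term $T$ of $F$ is falsified by no $y_{\sigma_m}$. By $(*)$, each of the $d$ rounds assigns a new variable of $T$. Thus $y_\sigma$ assigns every variable of $T$, and so satisfies $T$. This is a contradiction. ∎

### Proof of the lower bound

Suppose that $3w<|A|$. Let $F$ be the earliest line that is falsified by $y_\sigma$ for some legal list $\sigma$ with $|\sigma|\le w$. Such a line exists, because the empty list works for the last line.

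By Lemma 1, $F$ is not an axiom, so it follows from at most two earlier lines. Starting from $\sigma$, apply Lemma 3 to each of these premises in turn. We obtain a legal list $\tau$, of length at most $3w$, such that each premise is decided by a sublist of length at most $w$. By the choice of $F$, these sublists satisfy the premises.

Hence $y_\tau$ satisfies the premises and falsifies $F$. So does any total extension of $y_\tau$, which contradicts soundness.

Therefore $3w\ge|A|\ge n/2^{d+1}$, and (7) gives $\log s=\Omega(n/(\log n)^{d-1})$. ∎

## 3. The upper bound

Let $E_{ij}$ be the term $\mathcal R_i\wedge L_{ij}$, which has $d+1$ literals. For $1\le\ell\le j\le n$ we derive, by induction on $\ell$,
$$C_{\ell j}=\neg\mathcal R_j\vee\bigvee_{i\ge\ell}E_{ij}.$$

From (4) and (5), $d$ uses of $\wedge$-introduction give $\neg S_{ij}\vee\neg\mathcal R_j\vee E_{ij}$. Cutting these lines with (3) gives all the $C_{1j}$ in $O(dn^2)$ steps.

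Suppose the lines $C_{\ell j}$ have been derived. Axiom (1) for $\ell$ is $\neg E_{\ell\ell}$. Cutting it with $C_{\ell\ell}$ gives
$$D_\ell=\neg\mathcal R_\ell\vee\bigvee_{i>\ell}E_{i\ell}.$$

Fix $j>\ell$, and let $G$ be the clause $\neg E_{\ell j}\vee\neg\mathcal R_j$. Axiom (2) reads $\neg E_{i\ell}\vee G\vee L_{ij}$. From any line $P\vee E_{i\ell}$ we can therefore derive

- $P\vee G\vee L_{ij}$ by a cut,
- $P\vee\mathcal R_i$ by weakening, and then
- $P\vee G\vee E_{ij}$ by $\wedge$-introduction.

Starting from $D_\ell$, do this for each $i>\ell$. Since $G$ contains $\neg\mathcal R_\ell$, the result is
$$\neg E_{\ell j}\vee\neg\mathcal R_j\vee\bigvee_{i>\ell}E_{ij}.$$
A cut with $C_{\ell j}$ on $E_{\ell j}$ gives $C_{\ell+1,j}$. This takes $O(n)$ steps for each pair $(\ell,j)$.

Finally $D_n=\neg\mathcal R_n$, and $d$ cuts with (6) give the empty DNF. The total size is $O(n^3+dn^2)$. This completes the proof of the Theorem. ∎

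## 4. The parameterized separation

Parameterized Res($d$) with parameter $k$ may also use the axioms $\neg x_1\vee\dots\vee\neg x_{k+1}$, for any $k+1$ distinct variables. Only the axioms that are used count towards the size.

Dantchev and Martin prove the lower bound $n^{\sqrt{(k-3)/16}}$ for $d=1$ and large $n$. They conjecture that further relativization separates the higher levels. Both statements follow from the Theorem by a variant of their restriction.

**Corollary.** *Fix $d$ and $k$, and let $t=\lceil\sqrt{(k+1)/(d+2)}\,\rceil-1$. For large $n$, every parameterized Res($d$) refutation of $d\text{-RLNP}_n$ has size at least $n^{3t/4}/2^{2k+3}$.*

*Proof.* Let $B\subseteq[n]$ contain $n$, and contain each other element independently with probability $\theta=n^{-3/4}$. Independently choose a uniformly random function $f:[n]\to[n]$. Leave unset the variables whose subscripts all lie in $B$. Set $S_{f(j),j}=1$ for each $j\notin B$, and set all remaining variables to $0$. Each of the axioms (1)–(6) is then satisfied or becomes an axiom of $d\text{-RLNP}$ on the universe $B$.

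Consider an extra axiom, and let $V$ be the set of its subscripts other than $n$, so that $|V|\le2k+2$. Fix $W\subseteq V$. Let $u=|W|$, and let $v$ be the number of variables of the axiom with a subscript outside $W\cup\{n\}$. Counting variables gives
$$k+1\le(d+2)(u+1)^2+v\le(d+2)(u+v+1)^2,$$
so $u+v\ge t$.

If $B\cap V=W$ and the axiom is not satisfied, then each of those $v$ variables must have the form $S_{f(j),j}$. This joint event has probability at most $\theta^un^{-v}\le\theta^t$. Summing over $W$, the axiom is left unsatisfied with probability at most $2^{2k+2}\theta^t$.

Suppose a refutation is smaller than claimed. With probability at least $1/2$, all its extra axioms are satisfied. With probability $1-o(1)$, we have $|B|\ge n^{1/4}/2$. When both events occur, the restricted lines refute $d\text{-RLNP}_{|B|}$ in the sense of Section 2, in size polynomial in $|B|$. This contradicts the lower bound proved there. ∎

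For $d=1$ and $k\ge3$ we have $t\ge1$ and $k-3\le3t^2+6t-1\le8t^2$. Hence $\sqrt{(k-3)/16}\le t/\sqrt2<3t/4$, which recovers the bound of [3].

For each fixed $d$, the exponent $3t/4$ tends to infinity with $k$. So parameterized Res($d$) has no refutations of $d\text{-RLNP}_n$ of size $g(k)\,n^{O(1)}$ for any function $g$, whereas Section 3 gives polynomial-size refutations in Res($d+1$).
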